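\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\uxi}{{\boldsymbol{\xi}}}

\begin{document}

\title[A short construction for quasi-regular systems]
{A short construction of points realizing quasi-regular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

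\begin{abstract}
In the parametric geometry of numbers of Schmidt and Summerer, the
successive minima attached to a point of $\bR^n$ are modelled by
piecewise linear maps. D.~Roy proved that every quasi-regular system
with mesh at least $\log 4$ models some point with an error of at most
$2n^2$. We give a short self-contained proof of this theorem, based on
diagonally dominant matrices and nested parallelepipeds. It needs only
mesh at least $\log 3$, and it lowers the error to $3n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge2$. The classical exponents of Diophantine
approximation of a point of $\bR^n$ can be read off from the successive
minima of a one-parameter family of convex bodies. W.~M.~Schmidt and
L.~Summerer showed in \cite{SS2009,SS2013a} that the logarithms of these
minima follow, up to bounded error, piecewise linear maps of a special
kind. In \cite{SS2013b} they asked for points realizing some particular
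maps, the regular systems, in order to prove that certain inequalities
between exponents are sharp. Such points were constructed by D.~Roy in
\cite{Ro2015a}. The aim of this note is to simplify the proof of his
theorem.

We keep the setting of \cite{Ro2015a}. Write $\ux\cdot\uy$ for the
standard scalar product, and $\|\ \|$, $\|\ \|_1$, $\|\ \|_\infty$ for
the Euclidean norm, the $\ell^1$-norm and the maximum norm. A unit vector
$\uu\in\bR^n$ determines convex bodies
\[
 \cC_\uu(Q)=\big\{\ux\in\bR^n\,;\,\|\ux\|\le Q,\
 |\ux\cdot\uu|\le Q^{-(n-1)}\big\}\quad(Q\ge1).
\]
For $q\ge0$ and $1\le k\le n$, let $L_{\uu,k}(q)$ be the logarithm of
the least $\lambda>0$ for which $\lambda\cC_\uu(e^q)$ contains $k$
linearly independent points of $\bZ^n$, and put
$\uL_\uu=(L_{\uu,1},\dots,L_{\uu,n})$. Let $\Phi_n\colon\bR^n\to\bR^n$
be the map that sorts coordinates in non-decreasing order.

\begin{definition}\label{def}
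Let $0<X_1<X_2<\cdots$ be real numbers tending to infinity, and put
$q_i=(X_i+\cdots+X_{i+n-1})/n$ for $i\ge1$. The associated
\emph{quasi-regular $(n,0)$-system} is the map
$\uP=(P_1,\dots,P_n)\colon[q_1,\infty)\to\bR^n$ given on each interval
$[q_i,q_{i+1}]$ by
\begin{equation}\label{eq:P}
 \uP(q)=\Phi_n\big(X_i+n(q-q_i)-q,\,X_{i+1}-q,\,\dots,\,X_{i+n-1}-q\big).
\end{equation}
It has \emph{mesh at least $\delta$} if $X_{i+1}-X_i\ge\delta$ for all
$i\ge1$. It is \emph{regular} if the $X_i$ form a geometric progression.
\end{definition}

We prove the following result.

\begin{theorem}\label{thm}
For every quasi-regular $(n,0)$-system $\uP\colon[q_1,\infty)\to\bR^n$
with mesh at least $\log3$, some unit vector $\uu\in\bR^n$ satisfies
\[
 \|\uP(q)-\uL_\uu(q)\|_\infty\le 3n\quad(q\ge q_1).
\]
\end{theorem}

Since $3n\le2n^2$, this contains \cite[Theorem 1.2]{Ro2015a}, where the
mesh is at least $\log4$ and the bound is $2n^2$.

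That theorem has been extended in several ways. Roy realized all
$(n,0)$-systems up to bounded error in \cite{Ro2015b}, and Das, Fishman,
Simmons and Urba\'nski treated matrices in \cite{DFSU}, in both cases by
much longer arguments. Closer to this note is the simplified
construction of Champagne and Roy \cite[Theorem 2.7]{CR}, in which the
integer points stay near prescribed directions. It applies to rigid
systems under extra hypotheses, including either mesh at least
$\log(32n)$ or a summability condition. Like \cite{Ro2015a}, it relies on
norms in exterior powers and on estimates for the projective distance.

Let us outline our argument. As in \cite{Ro2015a}, we look for integer
points $\ux_i$ of size about $e^{X_i}$, any $n$ consecutive ones forming
a basis of $\bZ^n$. Roy keeps these points almost orthogonal, estimates
the heights of the hyperplanes that they span and the angles between
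these hyperplanes, and obtains $\uu$ as a limit of normal vectors. We
instead ignore the last coordinate during the whole recursion, and aim
the projections of the $\ux_i$ at the coordinate axes of $\bR^{n-1}$, in
cyclic order. Since $n-1$ consecutive projections span $\bR^{n-1}$, the
next target can always be reached up to a rounding error, and there is
no moving hyperplane to control. Measuring errors in the $\ell^1$-norm
makes the projections diagonally dominant. This one property implies
that the desired bounds on $|\ux_i\cdot\uu|$ define a decreasing sequence
of parallelepipeds, so that $\uu$ exists by compactness. No exterior
algebra, angle, height or rate of convergence is needed.

Besides the general plan, we borrow from \cite{Ro2015a} the bidiagonal
choice of the first points, the rounding of coefficients, and the
principle that upper bounds for all the minima imply lower bounds
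(Lemmas 2.4, 3.1 and 4.1 there). The use of fixed directions already
appears in \cite{CR}, and nested compact sets are a classical device for
constructing points with prescribed approximation properties. The only
result that we use without proof is Hadamard's inequality
$|\det(\uw_1,\dots,\uw_n)|\le\|\uw_1\|\cdots\|\uw_n\|$.

\section{Diagonally dominant sequences}

In this section and the next, we put $m=n-1$ and fix real numbers $A_i$
with
\begin{equation}\label{eq:A}
 A_1\ge1\et A_{i+1}\ge3A_i\quad(i\ge1).
\end{equation}
We extend the canonical basis $(\ue_1,\dots,\ue_m)$ of $\bR^m$
periodically by $\ue_{j+m}=\ue_j$.

\begin{definition}
Let $j\ge1$. A point $\uv\in\bR^m$ is \emph{$j$-dominant} if
\[
 \|\uv-6A_j\ue_j\|_1\le2A_j.
\]
\end{definition}

Such a point has $\|\uv\|_1\le8A_j$. The next lemma is a case of the
classical estimates for diagonally dominant matrices (see \cite{Os}).

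\begin{lemma}\label{lem:dom}
Let $i\ge0$, and let $\uv_j$ be $j$-dominant for $j=i+1,\dots,i+m$. Then
these points form a basis of $\bR^m$, and for all real numbers $c_j$ we
have
\begin{gather}
 \Big\|\sum_{j=i+1}^{i+m}c_j\uv_j\Big\|_1
   \ge4\sum_{j=i+1}^{i+m}|c_j|A_j,\label{eq:norm}\\
 |\det(\uv_{i+1},\dots,\uv_{i+m})|\ge4^mA_{i+1}\cdots A_{i+m}.
 \label{eq:det}
\end{gather}
\end{lemma}

\begin{proof}
As $(\ue_{i+1},\dots,\ue_{i+m})$ is a permutation of the canonical basis,
the triangle inequality bounds the left side of \eqref{eq:norm} from
below by $6\sum|c_j|A_j-2\sum|c_j|A_j$. This proves \eqref{eq:norm}, and
so the $\uv_j$ form a basis. By \eqref{eq:norm}, the linear map sending
each $\uv_j$ to $4A_j\ue_j$ maps the unit ball of $\|\ \|_1$ into itself.
Its determinant thus has absolute value at most $1$, which is
\eqref{eq:det}.
\end{proof}

\section{Construction of the points}

We first construct the integer points, with no regard to the size of
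their last coordinate.

\begin{lemma}\label{lem:rec}
There are points $\ux_i=(\uv_i,p_i)\in\bZ^m\times\bZ$ such that, for each
$i\ge1$, the point $\uv_i$ is $i$-dominant and $(\ux_i,\dots,\ux_{i+m})$
is a basis of $\bZ^n$.
\end{lemma}

\begin{proof}
Take for $\ux_0,\ux_1,\dots,\ux_m$ the rows of the $n\times n$ matrix
\[
 \begin{pmatrix}
  1\\
  \lfloor6A_1\rfloor&1\\
  &\ddots&\ddots\\
  &&\lfloor6A_m\rfloor&1
 \end{pmatrix}.
\]
They form a basis of $\bZ^n$, and $\|\uv_j-6A_j\ue_j\|_1\le2\le2A_j$ for
$j=1,\dots,m$.

Suppose that, for some $i\ge0$, we have a basis $(\ux_i,\dots,\ux_{i+m})$
of $\bZ^n$ in which $\uv_j$ is $j$-dominant for $j=i+1,\dots,i+m$. By
Lemma \ref{lem:dom}, there are real numbers $t_j$ with
\[
 6A_{i+n}\ue_{i+n}=\uv_i+\sum_{j=i+1}^{i+m}t_j\uv_j.
\]
Choose integers $a_j$ with $|a_j-t_j|\le1/2$ and put
\[
 \ux_{i+n}=\ux_i+\sum_{j=i+1}^{i+m}a_j\ux_j.
\]
Then $(\ux_{i+1},\dots,\ux_{i+n})$ is again a basis of $\bZ^n$, and
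$\uv_{i+n}$ is $(i+n)$-dominant because
\[
 \|\uv_{i+n}-6A_{i+n}\ue_{i+n}\|_1
 \le\frac12\sum_{j=i+1}^{i+m}8A_j
 \le4A_{i+n}\Big(\frac13+\frac19+\cdots\Big)=2A_{i+n}.
 \qedhere
\]
\end{proof}

\begin{proposition}\label{prop}
There are a unit vector $\uu\in\bR^n$ and points $\uy_i\in\bZ^n$ such
that, for each $i\ge1$,
\begin{itemize}
 \item[1)] $(\uy_i,\dots,\uy_{i+m})$ is a basis of $\bZ^n$,
 \item[2)] $|\uy_i\cdot\uu|\le\epsilon_i:=(A_{i+1}\cdots A_{i+m})^{-1}$,
 \item[3)] $\|\uy_i\|\le10A_i$.
\end{itemize}
\end{proposition}

\begin{proof}
With the points of Lemma \ref{lem:rec}, put
$\theta_j(\uxi)=\ux_j\cdot(\uxi,1)=\uv_j\cdot\uxi+p_j$ and
\[
 K_i=\big\{\uxi\in\bR^m\,;\,|\theta_j(\uxi)|\le\epsilon_i
 \text{ for }j=i,\dots,i+m-1\big\}\quad(i\ge1).
\]
Since $(\uv_i,\dots,\uv_{i+m-1})$ is a basis of $\bR^m$, the set $K_i$ is
a non-empty compact parallelepiped. We claim that $K_{i+1}\subseteq K_i$.

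Write $\uv_i=\sum c_j\uv_j$, where all sums run over $j=i+1,\dots,i+m$.
By \eqref{eq:A} and \eqref{eq:norm}, we have
$12A_i\sum|c_j|\le\|\uv_i\|_1\le8A_i$, so $\sum|c_j|\le2/3$. Moreover
\begin{equation}\label{eq:rel}
 \ux_i=(\mathbf{0},t)+\sum c_j\ux_j
\end{equation}
for some $t\in\bR$. Hence
\[
 1=|\det(\ux_i,\dots,\ux_{i+m})|=|t|\,|\det(\uv_{i+1},\dots,\uv_{i+m})|,
\]
and \eqref{eq:det} gives $|t|\le\epsilon_i/4$. Now let $\uxi\in K_{i+1}$.
Then $|\theta_j(\uxi)|\le\epsilon_{i+1}\le\epsilon_i$ for
$j=i+1,\dots,i+m$, and the scalar product of \eqref{eq:rel} with
$(\uxi,1)$ yields
\[
 |\theta_i(\uxi)|\le|t|+\sum|c_j|\,|\theta_j(\uxi)|
 \le\Big(\frac14+\frac23\Big)\epsilon_i\le\epsilon_i.
\]
This proves the claim. By compactness, some $\uxi$ lies in all the $K_i$,
and so $|\theta_i(\uxi)|\le\epsilon_i$ for all $i\ge1$.

It remains to reduce $\uxi$ modulo $\bZ^m$. Choose $\uz\in\bZ^m$ with
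$\|\uxi-\uz\|_\infty\le1/2$, and put
\[
 \uy_i=(\uv_i,\,p_i+\uv_i\cdot\uz)
 \et
 \uu=\frac{(\uxi-\uz,1)}{\|(\uxi-\uz,1)\|}.
\]
The $\uy_i$ are the images of the $\ux_i$ under an automorphism of
$\bZ^n$, which gives 1). We have $\uy_i\cdot(\uxi-\uz,1)=\theta_i(\uxi)$
and $\|(\uxi-\uz,1)\|\ge1$, which gives 2). Finally, the last coordinate
of $\uy_i$ equals $\theta_i(\uxi)-\uv_i\cdot(\uxi-\uz)$, so its absolute
value is at most $1+4A_i\le5A_i$. Thus
$\|\uy_i\|^2\le(8A_i)^2+(5A_i)^2$, which gives 3).
\end{proof}

\section{Proof of the main theorem}

Let $X_i$ and $q_i$ be attached to $\uP$ as in Definition \ref{def}. The
numbers $A_i=\exp(X_i)$ satisfy \eqref{eq:A}, so Proposition \ref{prop}
provides $\uu$ and points $\uy_j$ with
\[
 \|\uy_j\|\le10\exp(X_j)\et|\uy_j\cdot\uu|\le\exp(X_j-nq_j)\quad(j\ge1).
\]
Fix $q\ge q_1$ and write $\cC=\cC_\uu(e^q)$. These two bounds show that
\[
 \uy_j\in10e^{s_j}\cC
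 \quad\text{where}\quad
 s_j=X_j-q+n\max\{0,q-q_j\}.
\]
Choose $i$ with $q_i\le q\le q_{i+1}$. Then \eqref{eq:P} reads
$\uP(q)=\Phi_n(s_i,\dots,s_{i+n-1})$. As $\uy_i,\dots,\uy_{i+n-1}$ are
linearly independent, it follows that
\begin{equation}\label{eq:upper}
 d_k:=L_{\uu,k}(q)-P_k(q)\le\log10\quad(1\le k\le n).
\end{equation}

For the lower bound, put $\lambda_k=\exp(L_{\uu,k}(q))$ and choose
linearly independent integer points $\uw_k\in\lambda_k\cC$
$(1\le k\le n)$. Let $T$ be the linear map that multiplies $\uu$ by
$e^{(n-1)q}$ and each vector orthogonal to $\uu$ by $e^{-q}$. It has
determinant $1$ and sends $\cC$ into the Euclidean ball of radius
$\sqrt2$ about the origin. By Hadamard's inequality,
\[
 1\le|\det(\uw_1,\dots,\uw_n)|=|\det(T\uw_1,\dots,T\uw_n)|
 \le2^{n/2}\lambda_1\cdots\lambda_n.
\]
Since $P_1(q)+\cdots+P_n(q)=0$ by \eqref{eq:P}, this means that
$d_1+\cdots+d_n\ge-n\log\sqrt2$. Combining this with \eqref{eq:upper},
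we find
\[
 -n\log\sqrt2-(n-1)\log10\le d_k\le\log10\quad(1\le k\le n).
\]
Therefore $\|\uP(q)-\uL_\uu(q)\|_\infty\le n\log(10\sqrt2)\le3n$, and
Theorem \ref{thm} is proved.\qed

\end{document}
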